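\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LL}{{\mathbb L_2}}
\newcommand{\rS}{\mathbf r_{\Sigma}}
\newcommand{\IR}{\widehat\mu_n^{\mathrm{IR}}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Risk Bound for the All-In-One\\ Robust Estimator of the Gaussian Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
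\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of the dimension-free bound, due to Dalalyan and Minasyan, on the expected error of the iteratively reweighted mean of a Gaussian sample with adversarial outliers. The proof has two steps. First, we show that an iteration contracts the distance to the mean of the clean sample, up to a remainder, by evaluating one second moment at a well-chosen point. Second, we bound the remainder by Gaussian comparison. Slepian's lemma is the only external result; no concentration inequality or union bound is needed. The argument yields the effective rank and the explicit constant $10$ in a single inequality, for every sample size and dimension.
\end{abstract}

\section{Introduction}

A small fraction of corrupted observations can ruin the sample mean, and in high dimension it can do so even though no single point looks suspicious. A successful remedy is to weight the observations so that their second moment is not too large in any direction. \citet{DM} analyzed an iterative version of this idea for $n$ observations from $\mathcal N_p(\mu^*,\Sigma)$, of which a fraction $\eps$ is modified by an adversary. Their main result (Theorem~1 of the arXiv version) states that, for $\eps<\eps_0:=(5-\sqrt5)/10$, the root mean squared error of their estimator is at most
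\begin{equation}\label{eq:DM}
\frac{C\|\Sigma\|_\op^{1/2}}{1-2\eps-\sqrt{\eps(1-\eps)}}
\Big(\sqrt{\rS/n}+\eps\sqrt{\log(1/\eps)}\Big).
\end{equation}
Here $\rS=\Tr(\Sigma)/\|\Sigma\|_\op\le p$ is the effective rank and $C$ is a universal constant. The theorem also states that one can take $C=10$ if $\rS$ is replaced by $p$, provided that $p\ge2$ and $n\ge p\vee10$.

We prove both claims, for the same estimator and the same range of $\eps$. Earlier work is discussed in Section~\ref{sec:prior}, once the argument has been laid out. The main features of the proof are the following:
\begin{itemize}\itemsep0pt
\item its deterministic part reduces to one quadratic inequality in a real variable,
\item its probabilistic part rests on one comparison lemma, which is proved here,
\item it gives \eqref{eq:DM} with $C=10$ and with the effective rank, for all $n,p\ge1$.
\end{itemize}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:method} defines the estimator and derives the risk bound from two building blocks. After the discussion in Section~\ref{sec:prior}, these blocks are stated formally in Section~\ref{sec:formal} and proved in Section~\ref{sec:proofs}.

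We write $\|v\|$ for the Euclidean norm of a vector and set $v^{\otimes2}=vv^\top$. The operator and Frobenius norms are $\|\cdot\|_\op$ and $\|\cdot\|_{\mathrm F}$. For symmetric matrices, $\preceq$ is the positive semidefinite order and $\lambda_{\max,+}$ is the positive part of the largest eigenvalue. For a real random variable $\xi$, we put $\|\xi\|_\LL=\E^{1/2}[\xi^2]$.

\section{Adversarial contamination and the risk of an estimator}\label{sec:model}

The contamination rate $\eps\in(0,1/2)$ and the covariance matrix $\Sigma\neq0$ are known. The matrix $\Sigma$ may be singular.

\begin{definition}
The distribution $\mathbf P_n$ of $X_1,\dots,X_n$ belongs to $\mathrm{GAC}(\mu^*,\Sigma,\eps)$ if there are independent vectors $Y_1,\dots,Y_n$ with law $\mathcal N_p(\mu^*,\Sigma)$ such that the set $\mathcal O=\{i:X_i\ne Y_i\}$ has at most $\eps n$ elements.
\end{definition}

We call $Y_1,\dots,Y_n$ the clean sample, $\mathcal O$ the set of outliers and its complement $\mathcal I$ the set of inliers. No independence between the outliers and the clean sample is assumed, and $\eps n$ need not be an integer. The worst-case risk of an estimator $\widehat\mu_n$ is
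\[
R_{\max}(\widehat\mu_n,\Sigma,\eps)=\sup_{\mu^*\in\RR^p}\ \sup_{\mathbf P_n\in\mathrm{GAC}(\mu^*,\Sigma,\eps)}\E^{1/2}\big[\|\widehat\mu_n-\mu^*\|^2\big].
\]

\section{Analysis of iterative reweighting}\label{sec:method}

Let $\mathcal W$ be the set of probability vectors $w\in\RR^n$ with $\max_iw_i\le1/(n(1-\eps))$, and put
\[
\bar X_w=\sum_{i=1}^nw_iX_i,\qquad
G(w,\mu)=\lambda_{\max,+}\Big(\sum_{i=1}^nw_i(X_i-\mu)^{\otimes2}-\Sigma\Big).
\]

\begin{definition}[\citealp{DM}]\label{def:IR}
Let $\eps<\eps_0$. Start from a geometric median $\widehat\mu^0\in\arg\min_\mu\sum_i\|X_i-\mu\|$ and iterate
\[
\widehat w^k\in\arg\min_{w\in\mathcal W}G(w,\widehat\mu^{k-1}),\qquad \widehat\mu^k=\bar X_{\widehat w^k}.
\]
The iteratively reweighted mean is $\IR=\widehat\mu^K$, where
\begin{equation}\label{eq:K}
K=0\vee\Big\lceil\frac{\log(4\rS)-2\log(\eps(1-2\eps))}{2\log(1-2\eps)-\log\eps-\log(1-\eps)}\Big\rceil .
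\end{equation}
\end{definition}

Any measurable choice of the minimizers is allowed. We will use the numbers
\[
\alpha=\frac{\sqrt{\eps(1-\eps)}}{1-2\eps},\qquad
\gamma=\sqrt{\frac{\eps}{(1-\eps)(1-2\eps)}},\qquad
D_\eps=(1-2\eps)(1-\gamma).
\]
We have $\gamma\le\alpha$ because $1-2\eps\le(1-\eps)^2$, and $\alpha<1$ exactly when $\eps<\eps_0$. On this range,
\begin{equation}\label{eq:D}
1\ge D_\eps\ge1-2\eps-\sqrt{\eps(1-\eps)}>0 .
\end{equation}

\begin{fact}\label{f:risk}
For $\eps<\eps_0$, the worst-case risk of $\IR$ is at most
\[
D_\eps^{-1}\|\Sigma\|_\op^{1/2}\Big(8\sqrt{\rS/n}+10\,\eps\sqrt{\log(1/\eps)}\Big).
\]
\end{fact}

To prove this, we rescale the data so that $\|\Sigma\|_\op=1$, which rescales the iterates and leaves $K$ unchanged. Then $\Tr(\Sigma)=\rS$. Set $\rho=\sqrt{\rS/n}$ and $L=\log(1/\eps)$, and note that $L>1$.

We measure all errors from the mean of the whole clean sample. Define
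\begin{equation}\label{eq:S}
\bar Y=\frac1n\sum_{i=1}^nY_i,\qquad Z_i=Y_i-\bar Y,\qquad S=\frac1n\sum_{i=1}^nZ_i^{\otimes2},
\end{equation}
and, with $\mathcal B=\{b\in[0,1]^n:\sum_ib_i\le2\eps n\}$,
\begin{equation}\label{eq:T}
\Delta=\|S-\Sigma\|_\op,\qquad
T=\max_{b\in\mathcal B}\Big\|\frac1n\sum_{i=1}^nb_iZ_i^{\otimes2}\Big\|_\op^{1/2},\qquad
\Xi=\sqrt\eps\,\big(4T+\sqrt{2\Delta+\eps}\big).
\end{equation}
Thus $T^2$ is the largest directional second moment that a fraction $2\eps$ of the clean sample can carry. The first building block, Proposition~\ref{p:det}, gives
\[
\|\widehat\mu^0-\bar Y\|\le\frac{2\sqrt{\Tr(S)}}{1-2\eps},\qquad
\|\widehat\mu^k-\bar Y\|\le\gamma\|\widehat\mu^{k-1}-\bar Y\|+\frac{\Xi}{1-2\eps}.
\]
The denominator in \eqref{eq:K} equals $2\log(1/\alpha)$, so $\gamma^K\le\alpha^K\le\eps(1-2\eps)/(2\sqrt{\rS})$. Summing the geometric series, we get
\[
\|\IR-\mu^*\|\le\|\bar Y-\mu^*\|+\eps\sqrt{\Tr(S)/\rS}+\Xi/D_\eps .
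\]
The right-hand side depends only on the vectors $Y_i-\mu^*$. Since $\E\|\bar Y-\mu^*\|^2=\rho^2$ and $\E\Tr(S)\le\rS$, it follows that
\begin{equation}\label{eq:risk}
R_{\max}(\IR,\Sigma,\eps)\le\rho+\eps+\|\Xi\|_\LL/D_\eps .
\end{equation}
The second building block, Proposition~\ref{p:gauss}, states that $\|T\|_\LL\le\rho+2\sqrt{\eps L}$ and $\E\Delta\le4\rho+3\rho^2$. Hence
\begin{equation}\label{eq:Xi}
\|\Xi\|_\LL\le4\sqrt\eps\,\rho+8\eps\sqrt L+\sqrt{6\eps\rho^2+8\eps\rho+\eps^2}\le7\rho+9\eps\sqrt L,
\end{equation}
because $4\sqrt\eps\le3$ and the last square root is at most $4\rho+\eps$. Inserting this in \eqref{eq:risk} and using $D_\eps\le1<L$ proves Fact~\ref{f:risk}.

The same two displays recover the asymptotic efficiency established by \citet{DM}.

\begin{fact}
If $\eps\to0$ and $\eps^2\log(1/\eps)=o(\rS/n)$ as $n\to\infty$, then the worst-case risk of $\IR$ is at most $(1+o(1))\sqrt{\Tr(\Sigma)/n}$.
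\end{fact}

Indeed, in this regime $D_\eps\to1$, while $\eps$ and the middle expression in \eqref{eq:Xi} are $o(\rho)$.

\section{Relation to prior work and discussion}\label{sec:prior}

The outer scheme of Section~\ref{sec:method} is that of \citet{DM}: bound the geometric median crudely, compare the optimal weights with the uniform weights on the inliers, and unfold a recursion. Our estimate for the geometric median is theirs, with another center. The simplification lies in the building blocks, which in their paper take two propositions and seven lemmas. They condition the weights on the inliers and control the resulting means and second moments uniformly. This calls for the extreme points of $\mathcal W$ and for three union bounds over subsets, each followed by an integration of tails. The inputs are a tail bound for generalized $\chi^2$ variables, bounds on extreme singular values, Gaussian concentration, and both the expectation and the concentration theorems of \citet{KL}. In the present proof the weights are never conditioned, weighted means need no separate estimate, and Lemma~\ref{l:chevet} replaces all these inputs.

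That a small weighted covariance certifies an accurate mean goes back to \citet{DKKLMS} and \citet{LRV}. It is usually proved under a stability condition on all large subsamples; see \citet[Chapter~2]{DK}. We use instead the free shift familiar from the proof of Cantelli's inequality. The shift is placed where the most harmful outliers would lie, so that they can simply be discarded. \citet[Section~3.2]{CDG} also discard the outliers to bound from below a second moment about an arbitrary center, in order to estimate the value of their semidefinite program. Controlling the mean of a small part of the sample by its second moment is standard as well.

Contraction beyond $\eps_0$ is not a new phenomenon. \citet{ZJS} found the threshold $1/3$ for stationary points of the weighted covariance. Under a stability assumption, \citet{ZS} obtained the factor $\sqrt{\eps/(1-2\eps)}$, smaller than our $\gamma$, for a closely related iteration. \citet{ORT} proved dimension-free stability under moment assumptions alone, using counting and truncation processes. They cover many more distributions, but their bounds hold with a prescribed probability, on which the trimming level depends, and so do not directly give \eqref{eq:DM}.

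Our Gaussian tools are known, and we include their proofs so that the length of the whole argument is visible. Lemma~\ref{l:chevet} is a second-moment form of the inequality of \citet{Chevet}, proved with the comparison processes of \citet{Gordon85,Gordon88}. Inequalities of this type were applied to norms of submatrices by \citet{ALLPT}. The bound on $\E\Delta$ follows the proof by decoupling that \citet[Theorem~5.1]{vH} gave for the Koltchinskii--Lounici expectation bound; see also \citet{LV}. Inserting that proof in the original argument would still leave the union bounds and the concentration inequalities that they require.

Finally, Proposition~\ref{p:det} holds for arbitrary data, but our proof of Proposition~\ref{p:gauss} is specific to the Gaussian law. We do not treat the sub-Gaussian extensions in Section~6 of \citet{DM}.

\section{Formal statement of the building blocks}\label{sec:formal}

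The first building block is deterministic. It uses the notation \eqref{eq:S} and \eqref{eq:T}.

\begin{proposition}\label{p:det}
Let $\eps\in(0,1/2)$ and $\Sigma\succeq0$ with $\|\Sigma\|_\op=1$. Let $X_i,Y_i\in\RR^p$, $i=1,\dots,n$, satisfy $X_i=Y_i$ for all but at most $\eps n$ indices.
\begin{enumerate}
\item[\textup{i)}] Every geometric median $\widehat\mu^0$ of the $X_i$ satisfies $\|\widehat\mu^0-\bar Y\|\le2\sqrt{\Tr(S)}/(1-2\eps)$.
\item[\textup{ii)}] If $\mu\in\RR^p$ and $w$ minimizes $G(\cdot,\mu)$ over $\mathcal W$, then
\[
\|\bar X_w-\bar Y\|\le\gamma\|\mu-\bar Y\|+\frac{\Xi}{1-2\eps}.
\]
\end{enumerate}
\end{proposition}

Both random terms in $\Xi$ are controlled by means of the next lemma.

\begin{lemma}\label{l:chevet}
Let $\bY$ be a $p\times n$ matrix with independent $\mathcal N_p(0,\Sigma)$ columns, where $\|\Sigma\|_\op=1$, and let $g\sim\mathcal N_n(0,I_n)$. For every nonempty compact set $A\subset\RR^n$,
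\[
\Big\|\max_{a\in A}\|\bY a\|\Big\|_\LL\le\Big\|\max_{a\in A}|g^\top a|\Big\|_\LL+\sqrt{\rS}\,\max_{a\in A}\|a\|.
\]
\end{lemma}

\begin{proposition}\label{p:gauss}
Let $\eps\in(0,1/2)$, and let $Y_1,\dots,Y_n$ be independent $\mathcal N_p(\mu^*,\Sigma)$ vectors, where $\|\Sigma\|_\op=1$. With $\rho=\sqrt{\rS/n}$, we have
\[
\|T\|_\LL\le\rho+2\sqrt{\eps\log(1/\eps)},\qquad \E\Delta\le4\rho+3\rho^2 .
\]
\end{proposition}

We end the section by recording what Section~\ref{sec:method} deduces from the two propositions.

\begin{theorem}
Let $\IR$ be the estimator of Definition~\ref{def:IR}. For all $n,p\ge1$ and $0<\eps<(5-\sqrt5)/10$,
\[
R_{\max}(\IR,\Sigma,\eps)\le\frac{10\,\|\Sigma\|_\op^{1/2}}{1-2\eps-\sqrt{\eps(1-\eps)}}
\Big(\sqrt{\rS/n}+\eps\sqrt{\log(1/\eps)}\Big).
\]
\end{theorem}

This is Fact~\ref{f:risk} combined with \eqref{eq:D}. Since $\rS\le p$, it contains both claims of \citet[Theorem~1]{DM}. Fact~\ref{f:risk} also shows that the risk does not blow up as $\eps\uparrow\eps_0$, since $D_\eps$ decreases to $D_{\eps_0}>1/30$.

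\section{Postponed proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{p:det}}

After a translation we may assume that $\bar Y=0$. Then $X_i=Z_i$ for $i\in\mathcal I$, and $\sum_iZ_i=0$.

\medskip\noindent\emph{Claim i).} The difference $\|X_i-\widehat\mu^0\|-\|X_i\|$ is at least $\|\widehat\mu^0\|-2\|Z_i\|$ for $i\in\mathcal I$, and at least $-\|\widehat\mu^0\|$ for $i\in\mathcal O$. By the definition of $\widehat\mu^0$, these differences have a nonpositive sum. Hence
\[
n(1-2\eps)\|\widehat\mu^0\|\le2\sum_i\|Z_i\|\le2n\sqrt{\Tr(S)}.
\]

\noindent\emph{Claim ii).} The uniform weight vector $w^*$ on $\mathcal I$ belongs to $\mathcal W$, and
\[
(1-\eps)\sum_iw_i^*(X_i-\mu)^{\otimes2}\preceq\frac1n\sum_i(Z_i-\mu)^{\otimes2}=S+\mu^{\otimes2}.
\]
Subtracting $(1-\eps)\Sigma$ and using the optimality of $w$, we get
\begin{equation}\label{eq:opt}
(1-\eps)G(w,\mu)\le\Delta+\eps+\|\mu\|^2 .
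\end{equation}

Write $\bar X_w=dv$ with $d\ge0$ and $\|v\|=1$, and set $x_i=v^\top X_i$ and $z_i=v^\top Z_i$. We bound from both sides the weighted second moment of the $x_i$ about a point $c\ge0$. Their weighted mean is $d$, and their weighted variance is at most their second moment about $v^\top\mu$. Therefore
\begin{equation}\label{eq:up}
\sum_iw_i(x_i-c)^2\le v^\top\Sigma v+G(w,\mu)+(c-d)^2 .
\end{equation}
For the lower bound, put $b_i=1-n(1-\eps)w_i\mathbf 1(i\in\mathcal I)\in[0,1]$. Then $b\in\mathcal B$, because $\sum_ib_i=\eps n+\sum_{i\in\mathcal O}n(1-\eps)w_i\le2\eps n$. Discarding the outliers and then applying the Minkowski inequality, we find
\begin{align}
(1-\eps)\sum_iw_i(x_i-c)^2
&\ge\frac1n\sum_i(z_i-c)^2-\frac1n\sum_ib_i(z_i-c)^2\notag\\
&\ge v^\top\Sigma v-\Delta+c^2-\big(T+\sqrt{2\eps}\,c\big)^2 .\label{eq:low}
\end{align}
Since $v^\top\Sigma v\ge0$, inequalities \eqref{eq:opt}--\eqref{eq:low} give
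\[
(1-2\eps)c^2-(1-\eps)(c-d)^2\le\sqrt{8\eps}\,Tc+\|\mu\|^2+T^2+2\Delta+\eps .
\]
Now take $c=(1-\eps)d/\eps$, the point at which outliers of total weight $\eps/(1-\eps)$ would shift the mean by $d$. Then $c-d=(1-2\eps)d/\eps$, and the left-hand side equals $d^2/\gamma^2$. Thus
\[
d^2\le\frac{\sqrt{8\eps}\,T}{1-2\eps}\,d+\gamma^2\big(\|\mu\|^2+T^2+2\Delta+\eps\big).
\]
For $s,t\ge0$, the inequality $d^2\le sd+t^2$ implies $d\le s+t$. Hence
\[
d\le\frac{\sqrt{8\eps}\,T}{1-2\eps}+\gamma\|\mu\|+\gamma\big(T+\sqrt{2\Delta+\eps}\big).
\]
The claim follows from $\gamma\le\sqrt\eps/(1-2\eps)$ and $\sqrt8+1\le4$.\qed

\subsection{Proof of Lemma~\ref{l:chevet}}

We use the lemma of \citet{Slepian}; see also \citet[Section~3.3]{LT}.
\begin{quote}
\emph{Let $(\xi_j)$ and $(\xi'_j)$ be centered Gaussian vectors such that $\E[\xi_j\xi_k]\ge\E[\xi'_j\xi'_k]$ for all $j,k$, with equality for $j=k$. Then $\mathbf P(\max_j\xi_j>t)\le\mathbf P(\max_j\xi'_j>t)$ for all $t\in\RR$.}
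\end{quote}
It extends to continuous processes on a compact set by passing to a countable dense subset.

Write $\bY=\Sigma^{1/2}\Gamma$, and let $\Gamma\in\RR^{p\times n}$, $g\in\RR^n$, $h\in\RR^p$ and $g_0\in\RR$ have independent standard Gaussian entries. The ellipsoid $\mathcal E=\{\Sigma^{1/2}v:\|v\|\le1\}$ lies in the unit ball, and $\|\bY a\|=\max_{u\in\mathcal E}u^\top\Gamma a$. On $\mathcal E\times A$, consider
\[
\xi_{u,a}=u^\top\Gamma a+\|u\|\|a\|\,g_0,\qquad \xi'_{u,a}=\|u\|\,g^\top a+\|a\|\,h^\top u .
\]
Then
\[
\E[\xi_{u,a}\xi_{\tilde u,\tilde a}]-\E[\xi'_{u,a}\xi'_{\tilde u,\tilde a}]
=\big(\|u\|\|\tilde u\|-u^\top\tilde u\big)\big(\|a\|\|\tilde a\|-a^\top\tilde a\big)\ge0,
\]
with equality if $(u,a)=(\tilde u,\tilde a)$. Both maxima are nonnegative since $0\in\mathcal E$, so Slepian's lemma gives $\|\max\xi\|_\LL\le\|\max\xi'\|_\LL$. Moreover,
\[
\max_{a\in A}\|\bY a\|\le\E[\max\xi\mid\Gamma],\qquad
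\max\xi'\le\max_{a\in A}|g^\top a|+\|\Sigma^{1/2}h\|\max_{a\in A}\|a\| .
\]
Taking $\LL$ norms and using $\E\|\Sigma^{1/2}h\|^2=\rS$ proves the lemma.\qed

\subsection{Proof of Proposition~\ref{p:gauss}}

We may assume that $\mu^*=0$. Let $\bY$ be the matrix with columns $Y_i$. The $Z_i$ are the columns of $\bY\Pi$, where $\Pi$ is the orthogonal projection onto the vectors of $\RR^n$ whose entries sum to zero.

\medskip\noindent\emph{Bound on $T$.} We have $\sqrt n\,T=\max_{a\in A}\|\bY a\|$ for the following subset of the unit ball:
\[
A=\{\Pi\diag(b)^{1/2}x:\ b\in\mathcal B,\ \|x\|\le1\}.
\]
With $\eta=\Pi g$ and any $t\ge0$,
\[
\max_{a\in A}(g^\top a)^2=\max_{b\in\mathcal B}\sum_ib_i\eta_i^2\le2\eps nt+\sum_i(\eta_i^2-t)_+ .
\]
Each $\eta_i$ is centered Gaussian with variance at most one. The density $f(s)\propto s^{-1/2}e^{-s/2}$ of $g_1^2$ satisfies $f(s+t)\le e^{-t/2}f(s)$, so
\[
\E(\eta_i^2-t)_+\le\E(g_1^2-t)_+=\int_0^\infty sf(s+t)\,ds\le e^{-t/2}.
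\]
Choosing $t=2\log(1/(2\eps))$ and using $4\log2>2$, we obtain
\[
\E\max_{a\in A}(g^\top a)^2\le4\eps n\log(1/(2\eps))+2\eps n\le4\eps n\log(1/\eps).
\]
Lemma~\ref{l:chevet} now gives the first inequality.

\medskip\noindent\emph{Bound on $\Delta$.} Let $\bY'$ be an independent copy of $\bY$. Then $\bU=(\bY+\bY')/\sqrt2$ and $\bV=(\bY-\bY')/\sqrt2$ are independent and have the law of $\bY$. By Jensen's inequality,
\[
\E\|\bY\bY^\top-n\Sigma\|_\op\le\E\|\bY\bY^\top-\bY'\bY'^\top\|_\op
=\E\|\bU\bV^\top+\bV\bU^\top\|_\op\le2\,\E\|\bU\bV^\top\|_\op .
\]
Apply Lemma~\ref{l:chevet} to $\bU$, conditionally on $\bV$, with $A=\{\bV^\top v:\|v\|\le1\}$; here $\max_{a\in A}|g^\top a|=\|\bV g\|$. Then apply it to $\bV$ with $A$ the unit ball of $\RR^n$. This gives
\[
\E\|\bU\bV^\top\|_\op\le\E\|\bV\|_{\mathrm F}+\sqrt{\rS}\,\E\|\bV\|_\op
\le\sqrt{n\rS}+\sqrt{\rS}\big(\sqrt n+\sqrt{\rS}\big)=n(2\rho+\rho^2).
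\]
Since $S=\bY\bY^\top/n-\bar Y^{\otimes2}$ and $\E\|\bar Y\|^2=\rho^2$, we conclude that $\E\Delta\le4\rho+3\rho^2$.\qed

\end{document}
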